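\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\sbb}{s_{2\beta}}
\newcommand{\cbb}{c_{2\beta}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\noi}{\noindent}

\begin{document}

\begin{center}
{\Large\bf Largest Rates for Higgs Cascade Decays\\[2mm]
in Stable Vacua of the NMSSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Searches for a heavy Higgs boson decaying into $H_{125}$ and a lighter
singlet are compared with the largest NMSSM cross sections found in
parameter scans. We treat this maximization analytically, using the tree
level Higgs potential with the leading top/stop correction. For
$\lambda,|\kappa|\le\lambda_0$, moderate $\tan\beta$ and a heavy doublet,
every stable vacuum satisfies
$g^2_{H_{125}AA_S}\le\max(\lambda\kappa\sin2\beta,\lambda_0^2/2)M_A^2$
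and $g^2_{H_{125}HH_S}\le\frac12\lambda^2\cos^22\beta\,M_H^2$, up to power
corrections. The value $\lambda\kappa\sin2\beta\,M_A^2$ is attained at
$A_\lambda=0$, in vacua which we prove to be global minima. For
$M_A=1-1.4$~TeV and $\lambda,\kappa\le0.7$ these vacua give cross sections
for $ggF\to A\to H_{125}+A_S$ in the $b\bar bb\bar b$, $b\bar b\tau\tau$ and
$b\bar b\gamma\gamma$ final states which are 3 to 5 times those of the
benchmark planes of Ellwanger and Hugonie.
\end{abstract}

\section{Introduction}

A mostly singlet-like Higgs boson is hard to produce directly, but it can
appear in the decays of a heavy doublet. In the Next-to-Minimal
Supersymmetric Standard Model (NMSSM) \cite{review} there are two such
cascades with a SM-like Higgs boson in the final state
\cite{Kang,King,Carena,Baum},
\begin{equation}
ggF\to H\to H_{125}+H_S\;,\qquad ggF\to A\to H_{125}+A_S\;.
\end{equation}
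Here $H,A$ are the doublet-like and $H_S,A_S$ the singlet-like CP-even and
CP-odd states. Ellwanger and Rodr\'iguez-V\'azquez \cite{ERV} showed that
searches in the $b\bar bb\bar b$, $b\bar b\tau\tau$ and $b\bar b\gamma\gamma$
final states can test significant parts of the parameter space. In their
scan the CP-odd rates into $b\bar bb\bar b$ were typically the smaller ones,
and doublet masses near 1~TeV required 3000~fb$^{-1}$.

Such searches have since been performed
\cite{CMStau,CMSboost,CMSgam,ATLASgam,CMS4b}. Their reach in the NMSSM
depends on how large a signal the model can produce. Ellwanger and Hugonie
\cite{EH} tabulated benchmark planes with large allowed rates for doublet
masses up to 2~TeV. For singlets decaying into $b\bar b$ they used the
CP-even cascade, which they argued to be the dominant one. Boto et al.\
\cite{Boto} have recently maximized both cascades with Markov chains, for
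$\lambda^2+\kappa^2\le0.7$. A scan, however, can only bound the maximum from
below.

In the present paper the maximum is approached from both sides:

\noi a) We construct vacua with $A_\lambda=0$ in which the coupling
$H_{125}AA_S$ is $\simeq\sqrt{\lambda\kappa\sin2\beta}\,M_A$, and in which
$t\bar t$ is the only relevant competing decay of $A$. We prove that they are
global minima of the Higgs potential. For $M_A=1-1.4$~TeV their rates reach 3
to 5 times the values of \cite{EH}.

\noi b) We derive upper bounds on the couplings of both cascades, valid in
all stable vacua in the limit of a heavy doublet. They show that the vacua in
a) are optimal in this limit.

The neighbourhood of $A_\lambda=A_\kappa=0$ is the well known R-symmetry
limit, in which $A_S$ is naturally light \cite{Rlimit}. The proportionality
between cascade couplings and singlet-doublet mixing terms is known from
\cite{Carena,Baum}. Gauge invariant bilinears \cite{Maniatis} and comparisons
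with competing field configurations \cite{review,vacua} are standard tools
for the NMSSM vacuum. To our knowledge the bounds in b), and their saturation
by the vacua in a), are new. We do not modify the search strategies or their
model independent sensitivities. No scan or simulation has been performed;
our numbers are evaluations of the formulae given below.

Section 2 collects masses and couplings. The vacua with $A_\lambda=0$ are
constructed in section 3, and the upper bounds are derived in section 4.
Section 5 gives the cross sections and specifies which constraints have been
checked. Section 6 contains conclusions and an outlook.

\section{The neutral Higgs sector of the NMSSM}

We consider the CP-conserving $\mathbb Z_3$-invariant NMSSM with the Higgs
potential
\begin{align}
V={}&m_u^2|H_u|^2+m_d^2|H_d|^2+m_S^2|S|^2
+\lambda^2|S|^2\left(|H_u|^2+|H_d|^2\right)
+|\lambda H_u\!\cdot\!H_d+\kappa S^2|^2\nonumber\\
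&+\frac{g^2}{4}\left(|H_u|^2-|H_d|^2\right)^2
+\frac{g_2^2}{2}|H_u^\dagger H_d|^2+\delta|H_u|^4\nonumber\\
&+\Big(\lambda A_\lambda S\,H_u\!\cdot\!H_d+\frac\kappa3A_\kappa S^3+h.c.\Big)\;.
\label{V}
\end{align}
Here $g^2=(g_1^2+g_2^2)/2=M_Z^2/v^2\simeq0.275$ with $v=174$~GeV, and
$\delta\ge0$ represents the leading top/stop correction. All statements on
masses, couplings and stability refer to (\ref{V}). A vacuum is called stable
if it is a global minimum of (\ref{V}).

The vevs are $v_u=vs_\beta$, $v_d=vc_\beta$ and $s$, where
$s_\beta=\sin\beta$, $\sbb=\sin2\beta$ etc. The stationarity conditions fix
$m_u^2$, $m_d^2$ and $m_S^2$. As usual we take $\lambda,v_u,v_d>0$. We can
also take $s>0$, since $V$ is invariant under a common change of sign of $S$,
$A_\lambda$ and $A_\kappa$. Besides $\mu=\lambda s$ we use
\begin{equation}
a=\lambda A_\lambda\;,\qquad K=\lambda\kappa s\;,\qquad b=a+2K\;,\qquad
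m^2=-3\kappa A_\kappa s\;.
\end{equation}

The mass matrices \cite{review} are needed in the Higgs basis, defined by
$H^0_{u,r}=s_\beta h'-c_\beta H'$, $H^0_{d,r}=c_\beta h'+s_\beta H'$ and
$A'=c_\beta H^0_{u,i}+s_\beta H^0_{d,i}$. For $(A',S_i)$ the matrix is
\begin{equation}
\begin{pmatrix}M^2&v(a-2K)\\ v(a-2K)&m^2+v^2(a+K)(a+4K)/M^2\end{pmatrix},
\end{equation}
where $M^2>0$ obeys
\begin{equation}
2s(a+K)=\sbb M^2\;,\qquad\text{hence}\qquad 2K(a+K)=\lambda\kappa\sbb M^2\;.
\label{M2}
\end{equation}
In particular $a+K>0$. The determinant is
\begin{equation}
M_A^2M_{A_S}^2=M^2m^2+9v^2aK\;.
\label{det}
\end{equation}
The eigenstates are $A=c_\theta A'-s_\theta S_i$ and
$A_S=s_\theta A'+c_\theta S_i$, with
\begin{equation}
(M_A^2-M_{A_S}^2)\,s_\theta c_\theta=v(2K-a)\;.
\label{theta}
\end{equation}
The elements of the squared mass matrix for $(h',H',S_r)$ are
\begin{align}
\cM_{11}&=v^2\left(g^2\cbb^2+\lambda^2\sbb^2+4\delta s_\beta^4\right),&
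\cM_{12}&=v^2\sbb\left[(g^2-\lambda^2)\cbb-2\delta s_\beta^2\right],\nonumber\\
\cM_{22}&=M^2+v^2\sbb^2(g^2-\lambda^2+\delta)\;,&
\cM_{13}&=v\,(2\lambda\mu-\sbb b)\;,\label{even}\\
\cM_{33}&=4\kappa^2s^2-\frac{m^2}{3}+\frac{v^2a(a+K)}{M^2}\;,&
\cM_{23}&=v\,\cbb\,b\;.\nonumber
\end{align}
Eliminating $m^2$ with (\ref{det}) gives
\begin{equation}
\cM_{33}=4\kappa^2s^2+\frac{v^2(b^2-4K^2)}{M^2}-\frac{M_A^2M_{A_S}^2}{3M^2}\;.
\label{M33}
\end{equation}

Let $(h_1,h_2,h_3)$ be the unit eigenvector of $H_{125}$, with mass
$m_h=125$~GeV. We denote the third derivatives of $V$ along $H_{125}AA_S$ and
$H_{125}HH_S$ by $g_P$ and $g_S$, respectively. Including all mixings one has
(see appendix A)
\begin{equation}
\sqrt2\,g_P=c_{2\theta}\left[(a-2K)h_1-2\lambda\kappa vh_3\right]
+s_\theta c_\theta\left[v(t_1h_1+t_2h_2)+t_3h_3\right]
\label{gP}
\end{equation}
with
\begin{align}
t_1&=(\delta-\lambda^2)\sbb^2-g^2\cbb^2-2\lambda\kappa\sbb\;,\nonumber\\
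t_2&=\sbb\left[(\lambda^2-g^2)\cbb-2\delta c_\beta^2\right]
+2\lambda\kappa\cbb\;,\label{ti}\\
t_3&=2\lambda\mu+\sbb b-4\kappa^2s-2m^2/(3s)\;.\nonumber
\end{align}
Without mixing, $g_P=(a-2K)/\sqrt2$ and $g_S=\cbb\,b/\sqrt2$. Thus only the
CP-even coupling is suppressed for $\tan\beta\to1$, where gluon fusion is most
efficient.\footnote{The approximate vertices quoted in \cite{ERV,EH} carry
different $\beta$ dependent factors; the scans in these papers use the
complete couplings. An independent check of (\ref{gP}) is given in
appendix~A.}

\section{Stable Vacua with a Large CP-odd Cascade Coupling}

\subsection{Spectrum and Coupling}

In this section we take
\begin{equation}
A_\lambda=0\;,\qquad\kappa>0\;,\qquad A_\kappa<0\;.
\label{family}
\end{equation}
Then $M^2=2\lambda\kappa s^2/\sbb$ and $M_{A_S}^2=m^2M^2/M_A^2$. At fixed
$\lambda,\kappa,\beta$ and for $M\gg v,m$ the leading terms are
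\begin{equation}
M_A\simeq M\;,\quad
s_\theta^2\simeq2\lambda\kappa\sbb\frac{v^2}{M_A^2}\;,\quad
\mu=\sqrt{\frac{\lambda\sbb}{2\kappa}}\,M\;,\quad
M_{H_S}\simeq2\kappa s=\sqrt{\frac{2\kappa\sbb}{\lambda}}\,M\;.
\label{spectrum}
\end{equation}
The singlino mass is $2\kappa s$ as well. Since both $H$ and $H_S$ are heavy,
$H_{125}$ is SM-like without a tuned alignment condition. With
$\epsilon=\lambda(\lambda-\kappa\sbb)/(2\kappa^2)$, perturbative
diagonalization of (\ref{even}) gives
\begin{equation}
h_3\simeq-\epsilon\,\frac vs\;,\qquad
h_2\simeq-\frac{\cM_{12}+\cM_{23}h_3}{M^2}\;,\qquad
m_h^2\simeq\cM_{11}-4\kappa^2\epsilon^2v^2\;.
\label{mh}
\end{equation}
Hence $s$, $A_\kappa$ and $\delta$ can be traded for $M_A$, $M_{A_S}$ and
$m_h$. Inserting (\ref{spectrum}) and (\ref{mh}) into (\ref{gP}) one obtains
(see appendix A)
\begin{equation}
g_P^2=\lambda\kappa\sbb M_A^2\left[1-C\,\frac{v^2}{M_A^2}
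+\cO\Big(\frac{v^2(v^2+M_{A_S}^2)}{M_A^4}\Big)\right],
\label{gfam}
\end{equation}
where
\begin{equation}
C=6\lambda\kappa\sbb-2(\lambda^2-\delta)\sbb^2-2g^2\cbb^2
+4\epsilon(2\kappa^2-\lambda^2-\lambda\kappa\sbb)
+\frac{2\lambda\kappa}{\sbb}\,\epsilon(2+\epsilon)\;.
\label{C}
\end{equation}

\subsection{Global Stability}

A large trilinear coupling can be accompanied by a deeper minimum. To exclude
this we bound $V$ from below for arbitrary fields, including charge and CP
breaking ones. No expansion in $v/M$ is used here. Define
\begin{equation}
x=|H_u|^2\;,\qquad y=|H_d|^2\;,\qquad w=|H_u\!\cdot\!H_d|\;,\qquad z=|S|^2\;,
\end{equation}
and let $\Delta x,\Delta y,\Delta w,\Delta z$ be their deviations from the
vacuum values. From $|H_u^\dagger H_d|^2=xy-w^2\ge0$ it follows that
\begin{equation}
L\equiv c_\beta^2x+s_\beta^2y-\sbb w\ \ge\
\left(c_\beta\sqrt x-s_\beta\sqrt y\right)^2\ge0\;,
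\end{equation}
and $L=0$ in the vacuum.

In (\ref{V}) we use $g_2^2\ge g^2$, together with
\begin{equation}
|\lambda H_u\!\cdot\!H_d+\kappa S^2|^2\ge(\lambda w-\kappa z)^2\;,\qquad
{\rm Re}\,S^3\le z^{3/2}\le s^3+\frac32s\Delta z+\frac{(\Delta z)^2}{2s}\;.
\end{equation}
The last inequality holds because its two sides differ by
$z(\sqrt z-s)^2/(2s)$. For the parameters (\ref{family}) this gives
$V\ge\lambda^2zL/s_\beta^2+U$, where
\begin{align}
U={}&m_u^2x+m_d^2y+m_S^2z
-\frac{2m^2}{9s}\Big[s^3+\frac32s\Delta z+\frac{(\Delta z)^2}{2s}\Big]
+\kappa^2z^2\nonumber\\
&+\lambda^2(1-\cot^2\!\beta)\,zx-2\lambda(\kappa-\lambda\cot\beta)\,zw\nonumber\\
&+\Big(\lambda^2-\frac{g^2}2\Big)w^2+\Big(\frac{g^2}4+\delta\Big)x^2
+\frac{g^2}4y^2\;.
\end{align}

For real positive neutral fields, where $w=\sqrt{xy}$, the difference $V-U$
vanishes to second order at the vacuum. Hence $U$ takes the vacuum value
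$V_0$ there, and is stationary along the surface $w=\sqrt{xy}$. Its gradient
is therefore a multiple $N$ of the normal $\nabla L$ to this surface. The
derivative with respect to $w$ gives
\begin{equation}
N=\Big(1-\frac\lambda\kappa\cot\beta\Big)M^2-\Big(\lambda^2-\frac{g^2}2\Big)v^2\;.
\end{equation}
Since $U$ is a quadratic polynomial in $x,y,w,z$, its second order Taylor
expansion is exact. Completing the squares we arrive at
\begin{align}
V-V_0\ \ge\ {}&\Big(N+\frac{\lambda^2z}{s_\beta^2}\Big)L
+\frac{g^2}4(\Delta y)^2
+\Big[\kappa^2(1-\rho)-\frac{m^2}{9s^2}\Big](\Delta z)^2\nonumber\\
&+\Big(\lambda^2-\frac{g^2}2\Big)
\Big[\Delta w-\frac{\lambda(\kappa-\lambda\cot\beta)}{\lambda^2-g^2/2}\Delta z\Big]^2
\nonumber\\
&+\Big(\frac{g^2}4+\delta\Big)
\Big[\Delta x+\frac{2\lambda^2(1-\cot^2\!\beta)}{g^2+4\delta}\Delta z\Big]^2
\label{sos}
\end{align}
with
\begin{equation}
\rho=\frac{\lambda^2(\kappa-\lambda\cot\beta)^2}{\kappa^2(\lambda^2-g^2/2)}
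+\frac{\lambda^4(1-\cot^2\!\beta)^2}{\kappa^2(g^2+4\delta)}\;.
\label{rho}
\end{equation}
Consequently \emph{the vacuum (\ref{family}) is a global minimum of $V$
whenever}
\begin{equation}
\lambda^2>\frac{g^2}2\;,\qquad N>0\;,\qquad\rho+\frac{m^2}{9\kappa^2s^2}<1\;.
\label{stable}
\end{equation}

Under (\ref{stable}) the minimum is non-degenerate and unique up to gauge and
$\mathbb Z_3$ transformations, and $V$ grows quartically in all directions.
The minimum thus remains global under small changes of the parameters,
including $A_\lambda$.

\section{Upper Bounds on the Cascade Couplings}

We now allow arbitrary $A_\lambda$ and $A_\kappa$, and both signs of $\kappa$.
We fix $\lambda_0$ with $g\le\lambda_0\le1$ and assume:

\noi a) The vacuum is stable.

\noi b) $\lambda,|\kappa|\le\lambda_0$, $\tan\beta\ge1$ and $\sbb\ge1/2$
(i.e.\ $\tan\beta\le2+\sqrt3$).

\noi c) The radiative contribution $4\delta v^2s_\beta^4$ to $\cM_{11}$ does
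not by itself exceed $m_h^2$. With b) this implies
$\cM_{11}-m_h^2\le\lambda_0^2v^2$.

\noi d) The decaying state is doublet-like: its squared $A'$ or $H'$
component is at least $1/2$.

We put $\omega=v+M_{A_S}$ for the CP-odd and $\omega=v+M_{H_S}$ for the
CP-even cascade, and take the decaying state to be much heavier than
$\omega$. By d) its mass is of the order of $M$. All $\cO(\dots)$ estimates
below are uniform in the parameters, also for $\lambda\to0$ or $\kappa\to0$.

\subsection{The CP-odd Cascade}

According to (\ref{M2}), $|a-2K|$ could be much larger than $M$ if $a$ and $K$
nearly cancel. We show first that stability forbids this.

Suppose that $aK<0$, and let $\eta=\min(|a|,|K|)$. Since $a+K>0$, $\eta$ is
the modulus of the negative one of the two, and $|a-K|=a+K+2\eta$. Consider
$S=se^{i\pi/3}$ and neutral doublets with moduli
$(s_\beta,c_\beta)\sqrt{v^2+r}$. With the optimal doublet phase, the terms
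linear in $H_u\!\cdot\!H_d$ equal $-\sbb s|a-K|(v^2+r)$, instead of
$-\sbb s(a+K)(v^2+r)$ for real fields. The $S^3$ term changes sign. Hence
\begin{equation}
V-V_0=\frac49m^2s^2-2\sbb\,\eta s\,(v^2+r)+\frac{\cM_{11}}{4v^2}\,r^2\;.
\end{equation}
This must be non-negative at $r=4\sbb\eta sv^2/\cM_{11}$. With (\ref{M2}) this
means
\begin{equation}
m^2\ge\frac{9v^2\eta(a+K)}{M^2}+\frac{9v^2\sbb^2\eta^2}{\cM_{11}}\;.
\end{equation}
On the other hand (\ref{det}) reads
$M^2m^2=M_A^2M_{A_S}^2+9v^2\eta(a+K+\eta)$. Therefore
\begin{equation}
\eta^2\le\frac{\cM_{11}M_A^2M_{A_S}^2}{9v^2(\sbb^2M^2-\cM_{11})}\;,
\qquad\text{so that}\qquad\eta=\cO(\omega)\;.
\label{eta}
\end{equation}
For $aK\ge0$ we put $\eta=0$. In all cases $a,K\ge-\eta$, and the second
relation in (\ref{M2}) implies
\begin{equation}
-\eta\le K\le\sqrt{\lambda|\kappa|\sbb/2}\;M+\eta\;.
\label{Kbound}
\end{equation}

\emph{The case $a\le2K$.} Here $K>0$, because $a+K>0$. Then (\ref{Kbound})
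gives
\begin{equation}
|a-2K|\le\sqrt{2\lambda\kappa\sbb}\;M+3\eta\;.
\label{branch1}
\end{equation}

\emph{The case $a>2K$.} If $b\le0$, then $a-2K=b-4K\le4\eta$, so we may assume
$b>0$. The CP-even mass matrix implies
\begin{equation}
\sbb b\le2\lambda\mu+2\lambda_0|\kappa|s+\cO\big(v(1+b/M)\big)\;.
\label{align}
\end{equation}
To see this, suppose first that $H_{125}$ is the lightest CP-even state. Then
$\cM-m_h^2$ is positive semidefinite, and c) gives
$\cM_{13}^2\le\lambda_0^2v^2\cM_{33}$. By (\ref{M33}),
$\sqrt{\cM_{33}}\le2|\kappa|s+vb/M$, and (\ref{align}) follows. Otherwise
$H_{125}$ is the second lightest state. By eigenvalue interlacing the
$(H',S_r)$ block then has an eigenvalue $\le m_h^2$, so that
\begin{equation}
\cM_{33}\le m_h^2+\frac{\cM_{23}^2}{\cM_{22}-m_h^2}
=\cO\big(v^2(1+b^2/M^2)\big)\;.
\end{equation}
Now (\ref{align}) follows from $\cM_{13}^2\le\cM_{11}\cM_{33}$.

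We multiply (\ref{align}) by $(a+K)/\sbb$ and use (\ref{M2}):
\begin{equation}
b\,(a+K)\le(\lambda^2+\lambda_0|\kappa|)M^2+\cO\big(v(1+b/M)(a+K)\big)\;.
\label{bb}
\end{equation}
Since $a+K=b-K$ and $K=\cO(M)$, this implies $b=\cO(M)$, and the remainder is
$\cO(vM)$. Next, $(\lambda_0-\lambda)(\lambda_0+\lambda-|\kappa|)\ge0$ gives
$\lambda^2+\lambda_0|\kappa|\le\lambda_0^2+\lambda|\kappa|$. From (\ref{M2})
and $\sbb\ge1/2$ we have $\lambda|\kappa|M^2\le4|K|(a+K)$. Thus (\ref{bb})
becomes
\begin{equation}
(a+K)(a+2K-4|K|)\le\lambda_0^2M^2+\cO(vM)\;.
\end{equation}
For $K\ge0$ the left hand side is at least $(a-2K)^2$. For $K<0$ we have
$|K|=\eta$, and it equals $(a-2K)^2+\cO(\omega M)$. In both cases
\begin{equation}
|a-2K|\le\lambda_0M+\cO(\omega)\;.
\label{branch2}
\end{equation}

\emph{Mixing.} It remains to control the other terms in (\ref{gP}). We have
shown that $a,K=\cO(M)$. Hence $s_\theta=\cO(v/M)$ by (\ref{theta}) and d),
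$m^2=\cO(\omega^2)$ by (\ref{det}), and $1/s=\cO(1/M)$ by (\ref{M2}). The only
term which is not obviously small involves
\begin{equation}
t_3h_3=\left[\cM_{13}/v+2\sbb b-4\kappa^2s-2m^2/(3s)\right]h_3\;.
\end{equation}
The first row of the eigenvalue equation for $H_{125}$ gives
$\cM_{13}h_3=\cO(v^2)$. The third row, multiplied by $h_3$, then gives
$\cM_{33}h_3^2=\cO(vM)$. By (\ref{M33}),
$4\kappa^2s^2=\cM_{33}+\cO(\omega^2)$, so that $\kappa sh_3=\cO(M)$. Thus
$t_3h_3=\cO(M)$, and
\begin{equation}
\sqrt2\,g_P=c_{2\theta}h_1(a-2K)+\cO(v)\;.
\end{equation}
With (\ref{branch1}), (\ref{branch2}) and $M\le M_A$ we obtain, under the
assumptions a)--d),
\begin{equation}
\boxed{\;|g_P|\le\sqrt G\,M_A+\cO(\omega)\;,\qquad
G=\max\left(\lambda\kappa\sin2\beta,\ \tfrac12\lambda_0^2\right)
\le\lambda_0^2\sin2\beta\;.\;}
\label{boundP}
\end{equation}

\subsection{The CP-even Cascade}

Here it suffices to compare the vacuum with the origin, where $V=0$. Let
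$V_n$ be the part of $V$ of degree $n$ in the fields, evaluated in the
vacuum. Stationarity gives $2V_2+3V_3+4V_4=0$, hence $V_0=-V_3/2-V_4$.
Stability requires
\begin{equation}
\frac{V_0}{s^2}=\frac{m^2}9-\kappa^2s^2-\lambda^2v^2+\frac{v^2b(a+K)}{M^2}
-\frac{\cM_{11}v^2(a+K)^2}{\sbb^2M^4}\le0\;.
\end{equation}
We insert this bound on $m^2$ into $\cM_{33}$ in (\ref{even}), and use
$(a+K)(a+3b)=4(a+K)^2+\lambda\kappa\sbb M^2$. For $4\sbb^2M^2\ge3\cM_{11}$ the
terms $\sim(a+K)^2$ have a non-negative sum, and
\begin{equation}
\kappa^2s^2\le\cM_{33}+4\lambda_0^2v^2\;.
\label{ks}
\end{equation}
Multiplying $|\cM_{13}|\le\sqrt{\cM_{11}\cM_{33}}$ by $(a+K)/(v\sbb)$ gives
\begin{equation}
b(b-K)=\lambda^2M^2+\cO\big(\sqrt{\cM_{33}}\,(b-K)\big)\;.
\label{bS}
\end{equation}

These two relations are used twice. First, $\cM_{33}\le M_H^2$ gives
$K,b=\cO(M)$ and $\cM_{13},\cM_{23}=\cO(vM)$. Let $(X_1,X_2,X_3)$ be the unit
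eigenvector of $H$. By d), $\cM_{33}\le M_H^2/2+\cO(\omega^2)$. The first and
third rows of its eigenvalue equation then give $X_1,X_3=\cO(v/M)$.
Consequently $\cM_{33}=M_H^2X_3^2+\cO(\omega^2)=\cO(\omega^2)$. Using
(\ref{ks}) and (\ref{bS}) again we find
\begin{equation}
\kappa s=\cO(\omega)\;,\qquad|b|\le\lambda M+\cO(\omega)\;.
\end{equation}

From (\ref{even}) we have also $m^2=\cO(\omega^2)$ and $\lambda\mu=\cO(M)$.
All CP-even trilinear couplings, listed in appendix A, are therefore
$\cO(M)$. Up to $\cO(v/M)$ the state $H$ equals $H'$, and the eigenvectors
$(h_i)$ of $H_{125}$ and $(Y_i)$ of $H_S$ lie in the $(h',S_r)$ plane. Hence
$\sqrt2\,g_S=\cbb b\,(h_1Y_3+h_3Y_1)+\cO(v)$. As $|h_1Y_3+h_3Y_1|\le1$, the
assumptions a)--d) imply
\begin{equation}
\boxed{\;|g_S|\le\frac{\lambda\,|\cos2\beta|}{\sqrt2}\,M_H+\cO(\omega)\;.\;}
\label{boundS}
\end{equation}

\subsection{Optimality}

By (\ref{gfam}), the stable vacua of section 3 saturate (\ref{boundP}) whenever
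$\lambda\kappa\sbb\ge\lambda_0^2/2$. For such $\lambda$, $\kappa$ and $\beta$,
no other choice of $A_\lambda$, $A_\kappa$ or $\mu$ compatible with a)--d)
increases either cascade coupling beyond this value at leading power.

The overall bound $G=\lambda_0^2\sbb$ is attained as well. Take
$\lambda=\kappa=\lambda_0=0.7$, for which (\ref{mh}) gives a positive $\delta$
compatible with c). For $1\le\tan\beta\le5/3$, eq.~(\ref{rho}) gives
$\rho<0.96$ for any $\delta\ge0$. For $\tan\beta=2$ one has $\delta=0.048$ and
$\rho=0.94$. Thus (\ref{stable}) holds for large $M$. The attained value of
$g_P^2$ exceeds the upper bound on $g_S^2$ by the factor $2\sbb/\cbb^2$, which
is 4.4 for $\tan\beta=2$ and 12.5 for $\tan\beta=1.5$.

Perturbativity is often imposed in the form
$\lambda^2+\kappa^2\le\Lambda^2$. Taking $\lambda_0=\Lambda$, the bound becomes
$G=\Lambda^2/2$. The vacua of section 3 with $\lambda=\kappa=\Lambda/\sqrt2$
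reach the fraction $\sbb$ of this value.

\section{Cross Sections for the $b\bar bb\bar b$, $b\bar b\tau\tau$ and
$b\bar b\gamma\gamma$ Final States}

\subsection{Benchmark Points}

Table~\ref{tab:points} defines three sets of parameters with $A_\lambda=0$.
All respect the limit $\lambda<0.7$ of \cite{EH}, where perturbativity up to
the GUT scale is not required. P2 also satisfies the condition
$\lambda^2+\kappa^2\le0.7$ of \cite{Boto}. P3 satisfies
$\lambda^2+\kappa^2\le0.7^2$, the customary approximate criterion for
perturbativity up to the GUT scale \cite{King}.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cccccc}
&$\lambda$&$\kappa$&$\tan\beta$&$\delta$&$\rho$&$\lambda\kappa\sbb$&$C$&
$\mu/M$&$2\kappa s/M$\\\hline
P1&0.60&0.70&1.5&0.089&0.43&0.388&1.71&0.63&1.47\\
P2&0.59&0.59&1.5&0.094&0.35&0.321&1.48&0.68&1.36\\
P3&0.49&0.49&2.0&0.107&0.78&0.192&0.93&0.63&1.26
\end{tabular}
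\caption{Benchmark points. The value of $\delta$ follows from (\ref{mh}) with
$m_h=125$~GeV.}
\label{tab:points}
\end{table}

We consider $M_A\ge1$~TeV and $M_{A_S}=100-200$~GeV. Then $N>0$ and
$m^2/(9\kappa^2s^2)<0.02$, so all three vacua are stable by (\ref{stable}). P1
and P2 saturate (\ref{boundP}) for $\lambda_0=0.7$.

The required radiative contributions $2\sqrt\delta\,vs_\beta^2$ to the Higgs
mass (in quadrature) are 72, 74 and 91~GeV, of the size expected from stops
in the TeV range. From (\ref{mh}) one finds $|h_2|\lesssim0.004$ and
$|h_3|\lesssim0.014$, so the tree level couplings of $H_{125}$ to fermions and
gauge bosons are SM-like to about 1\%. The squared reduced coupling of $A_S$
to top quarks is $s_\theta^2\cot^2\!\beta\lesssim0.012$.

Since $2\mu>M_A$ and $2\kappa s>M_A$, the decays of $A$ into higgsinos,
singlinos and $H_S$ are closed. We take gauginos and sfermions to be heavier
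than $A$. The states $H$ and $H^\pm$ are too close in mass for two-body decays
into them. The widths into $ZH_{125}$, $b\bar b$, $\tau\tau$ and $gg$ add up to
about one percent of the total at most, and are neglected.

\subsection{Comparison with the Benchmark Planes}

We use the narrow width approximation; for our points
$\Gamma_A/M_A\lesssim0.033$. The relevant widths are \cite{Djouadi}
\begin{equation}
\Gamma(A\to H_{125}A_S)=\frac{g_P^2\,\Phi}{16\pi M_A}\;,\qquad
\Gamma(A\to t\bar t)=\frac{3y_t^2c_t^2\beta_tM_A}{16\pi}\;,
\end{equation}
with $c_t=c_\theta\cot\beta$, $y_t=m_t/v$, $\beta_t^2=1-4m_t^2/M_A^2$ and
\begin{equation}
\Phi^2=\Big[1-\frac{(m_h+M_{A_S})^2}{M_A^2}\Big]
\Big[1-\frac{(m_h-M_{A_S})^2}{M_A^2}\Big]\;.
\end{equation}
We use the pole mass $m_t=173$~GeV; a running mass would increase the cascade
rates. The cross section is
\begin{equation}
\sigma(ggF\to A\to H_{125}A_S)=\sigma_0(M_A)\,R\,c_t^2\;
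\frac{g_P^2\Phi}{g_P^2\Phi+3y_t^2c_t^2\beta_tM_A^2}\;.
\label{rate}
\end{equation}
Here $\sigma_0$ is the $ggF$ cross section for a scalar with SM couplings. The
factor $R$ is the ratio of the squared CP-odd and CP-even top loops,
\begin{equation}
R=\frac{|f|^2}{|1+\beta_t^2f|^2}\;,\qquad
f=-\frac14\Big[\ln\frac{1+\beta_t}{1-\beta_t}-i\pi\Big]^2\;;
\end{equation}
the QCD K-factors of the two cases are similar away from the top threshold
\cite{Spira} and are taken to be equal.

The right hand side of (\ref{rate}) increases with $g_P^2$ and $c_t^2$. Hence
(\ref{boundP}) gives, for production through the top loop,
\begin{equation}
\sigma(ggF\to A\to H_{125}A_S)\le
\frac{\sigma_0(M_A)\,R}{\tan^2\!\beta+3y_t^2\beta_t/G}\,
\big[1+\cO(\omega/M_A)\big]\;.
\label{ceiling}
\end{equation}
This bound is saturated by the same vacua as (\ref{boundP}).

For $M_A=1000,\,1200,\,1400$~GeV we use the rounded 13~TeV values
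$\sigma_0\simeq123,\,39,\,14$~fb \cite{YR4}; the rates in \cite{EH} are
normalized to the same source. At these masses $R=1.284,\,1.237,\,1.208$. We
take $BR(H_{125}\to b\bar b)=0.58$, and $BR(A_S\to b\bar b)=0.85$ and $0.75$
for $M_{A_S}=100$ and 200~GeV (see appendix B).

As an example consider P1 with $(M_A,M_{A_S})=(1000,100)$~GeV. Then
$g_P^2/M_A^2=0.368$, $\Phi=0.974$, $c_t^2=0.434$ and $3y_t^2\beta_t=2.78$. This
gives $BR(A\to H_{125}A_S)=0.229$ and a cascade cross section of 15.7~fb, of
which 7.7~fb is in the $b\bar bb\bar b$ final state. The results for all
points are listed in Table~\ref{tab:rates}.

\begin{table}[ht]
\centering
\begin{tabular}{cc|c|ccc}
$M_{A/H}$&$M_{A_S/H_S}$&Ref.~\cite{EH}&P1&P2&P3\\\hline
1000&100&1.89 &7.7 \ (4.1)&6.7 \ (3.6)&4.0 \ (2.1)\\
1000&200&2.20 &6.7 \ (3.0)&5.8 \ (2.6)&3.5 \ (1.6)\\
1200&100&0.503&2.4 \ (4.7)&2.1 \ (4.1)&1.2 \ (2.4)\\
1200&200&0.543&2.1 \ (3.8)&1.8 \ (3.3)&1.1 \ (2.0)\\
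1400&100&0.154&0.83 (5.4)&0.72 (4.7)&0.43 (2.8)
\end{tabular}
\caption{Cross sections in fb for the $b\bar bb\bar b$ final state at 13~TeV,
with masses in GeV. The third column is taken from Table~1 of \cite{EH}. The
ratios to this column are given in brackets.}
\label{tab:rates}
\end{table}

The normalization can be checked with the CP-even cascade. In (\ref{ceiling})
we replace $R\to1$, $\beta_t\to\beta_t^3$ and, according to (\ref{boundS}),
$G\to\lambda^2\cbb^2/2$. For $\lambda=0.7$ and $M_H=1$~TeV the maximum is
$0.041\,\sigma_0$, near $\tan\beta=2.9$. With $BR(H_S\to b\bar b)=0.9$ this
gives 2.6~fb in $b\bar bb\bar b$, slightly above the $1.9-2.2$~fb of \cite{EH}.
The benchmark planes are thus close to the leading power bound for the
CP-even cascade, and the gain in Table~\ref{tab:rates} is due to the CP-odd one.

The rates with $H_{125}\to\tau\tau$ and $H_{125}\to\gamma\gamma$ follow from
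Table~\ref{tab:rates} on multiplication by $0.108$ and $3.9\cdot10^{-3}$. They
are enhanced by essentially the same factors. We claim no enhancement for
$A_S\to\gamma\gamma$.

For $M_{A_S}=100$~GeV the rate of P1 at 1200~GeV exceeds the rate of \cite{EH}
at 1000~GeV, and likewise for 1400 and 1200~GeV. In a search limited by
statistical fluctuations of the background, a signal which is 3 to 5 times
larger requires 9 to 25 times less luminosity.

\subsection{Range of Validity}

Equation (\ref{sos}) is exact for the potential (\ref{V}). The bounds
(\ref{boundP}), (\ref{boundS}) and (\ref{ceiling}) are asymptotic: at finite
masses their leading terms can be exceeded by the power corrections. They do
not apply to metastable vacua. Radiative corrections to $V$ other than
$\delta$, and sfermion directions in field space, are not included. We expect
the omitted corrections to affect Table~\ref{tab:rates} at the level of
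$10-20\%$.

In contrast to the points of \cite{EH,Boto}, ours have not been passed through
a complete set of experimental constraints. In particular we have not imposed
dark matter limits, which depend on gaugino masses that are left free here.
The points also predict $H\to ZA_S$, a channel advocated in \cite{Bomark}, with
a width $\simeq\lambda\kappa\sbb M_H/(16\pi)$. The searches in this channel
which are used in \cite{EH} end at 800 and 1000~GeV, so they can concern only
the first two rows of Table~\ref{tab:rates}.

Some entries are presumably excluded by the cascade searches themselves. The
observed limits of \cite{CMSboost} lie below the NMSSM maxima assumed there for
heavy masses of $1.00-1.15$~TeV and light masses of $101-145$~GeV. Such entries
represent NMSSM vacua which are tested by existing data.

Finally, the mass dependent maxima of \cite{Boto} are presented as colour
maps, with which we have not made a point by point comparison. That scan may
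contain points near the family (\ref{family}). What our results add to it is
the upper bound: for $\lambda^2+\kappa^2\le0.7$ no vacuum satisfying a)--d)
can exceed $g_P^2/M_A^2=0.35$ at leading power, and P2 reaches 0.32.

\section{Conclusions and Outlook}

We have bounded the couplings which govern the two NMSSM cascades into
$H_{125}$ and a light singlet, for a heavy doublet and a stable vacuum. For
$\lambda,|\kappa|\le0.7$ and low $\tan\beta$ the maximum belongs to the CP-odd
cascade. It is attained near the R-symmetry limit, where the coupling is
generated by $\lambda\kappa s$ rather than by $\lambda A_\lambda$. There
$H_{125}$ is automatically SM-like, and for $\lambda\sim\kappa$ the competing
decays into $H_S$ and neutralinos are closed.

For $M_A=1-1.4$~TeV the resulting rates are 3 to 5 times those of the
benchmark planes \cite{EH}. A factor of 1.6 to 2.8 remains for
$\lambda^2+\kappa^2\le0.7^2$. The searches proposed in \cite{ERV} are thus
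sensitive to stable NMSSM vacua at larger masses, or with less luminosity,
than these planes indicate.

The next step would be to evaluate the points of Table~\ref{tab:points} with
full radiative corrections and all present constraints. The family
(\ref{family}) provides explicit starting values for this purpose at any
sufficiently large $M_A$.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Trilinear Couplings}

For real neutral background fields $(u,d,S)$, the second derivatives of $V$
with respect to $A'$ and $S_i$ are
\begin{align}
P_{11}={}&c_\beta^2\Big[m_u^2+\lambda^2(S^2+d^2)+\frac{g^2}2(u^2-d^2)
+2\delta u^2\Big]\nonumber\\
&+s_\beta^2\Big[m_d^2+\lambda^2(S^2+u^2)-\frac{g^2}2(u^2-d^2)\Big]
+\sbb\lambda S(A_\lambda+\kappa S)\;,\nonumber\\
P_{12}={}&\lambda(A_\lambda-2\kappa S)(s_\beta u+c_\beta d)\;,\\
P_{22}={}&m_S^2+\lambda^2(u^2+d^2)+2\kappa^2S^2+2\lambda\kappa ud
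-2\kappa A_\kappa S\;.\nonumber
\end{align}
The coupling $g_P$ is the derivative of
$c_{2\theta}P_{12}+s_\theta c_\theta(P_{11}-P_{22})$, at fixed angles, along the
direction
\begin{equation}
\frac1{\sqrt2}\left(s_\beta h_1-c_\beta h_2,\ c_\beta h_1+s_\beta h_2,\ h_3\right)
\end{equation}
in the space $(u,d,S)$. This gives (\ref{gP}) and (\ref{ti}).

For the family (\ref{family}), to relative order $v^2/M^2$,
\begin{equation}
g_P^2=2K^2\Big[1-4s_\theta^2-h_3^2+\frac{2vh_3}{s}
-\frac{2v}{M^2}(vt_1+t_3h_3)\Big]\;.
\end{equation}
Here $2K^2=\lambda\kappa\sbb M^2$, $M^2\simeq M_A^2(1-s_\theta^2)$,
$t_3\simeq2s(\lambda^2+\lambda\kappa\sbb-2\kappa^2)$ and
$v^2/s^2=2\lambda\kappa v^2/(\sbb M^2)$. With (\ref{spectrum}) and (\ref{mh}) one
obtains (\ref{gfam}) and (\ref{C}).

As a check let $A_\kappa\to0$. Then $A_S$ is the Goldstone boson of a $U(1)$
symmetry of $V$, under which $(H_u^0,H_d^0,S)$ have the charges
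$(2c_\beta^2,2s_\beta^2,1)$. The corresponding Ward identity reads
\begin{equation}
|g_P|=\frac{M_A^2-m_h^2}{\sqrt{2(s^2+\sbb^2v^2)}}\,
\left|c_\theta(\sbb h_1-2\cbb h_2)-s_\theta h_3\right|\;.
\end{equation}
Its expansion with (\ref{mh}) reproduces (\ref{gfam}), including the
coefficient (\ref{C}).

In the CP-even sector, the third derivatives $T_{ijk}$ of $V$ in the basis
$(h',H',S_r)$ with an odd number of singlet fields are
\begin{align}
\sqrt2\,T_{113}&=2\lambda\mu-\sbb b\;,&\sqrt2\,T_{123}&=\cbb b\;,\nonumber\\
\sqrt2\,T_{223}&=2\lambda\mu+\sbb b\;,&
\sqrt2\,T_{333}&=12\kappa^2s-2m^2/(3s)\;.
\end{align}
All others contain an odd number of doublet fields. They are products of
quartic couplings and $v$, and hence $\cO(v)$.

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: Branching Fractions of $A_S$}

For $M_{A_S}\le200$~GeV the relevant decays are those into $b\bar b$,
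$\tau\tau$, $c\bar c$ and $gg$. Their widths share the factor $s_\theta^2$,
which drops out of the branching fractions. The standard expressions
\cite{Djouadi}, with approximate QCD factors of 1.2 for quarks and 1.8 for
gluons, give
\begin{equation}
\frac{\Gamma_{\tau\tau}}{\Gamma_{b\bar b}}\simeq\frac{m_\tau^2}{3.6\,\bar m_b^2}\;,
\quad
\frac{\Gamma_{c\bar c}}{\Gamma_{b\bar b}}\simeq0.05\cot^4\!\beta\;,\quad
\frac{\Gamma_{gg}}{\Gamma_{b\bar b}}\simeq
\frac{\alpha_s^2M_{A_S}^2}{8\pi^2\bar m_b^2}\left|F_t\cot^2\!\beta+F_b\right|^2 .
\end{equation}
Here $\bar m_b$ is the running mass, and $F_q$ is the CP-odd quark loop
function, normalized to 1 for a heavy quark. The inputs and the results for
$\tan\beta=1.5$ are as follows (masses in GeV):
\begin{center}
\begin{tabular}{c|cccc|c}
$M_{A_S}$&$\bar m_b$&$\alpha_s$&$F_t$&$F_b$&$BR(A_S\to b\bar b)$\\\hline
100&2.85&0.116&1.03&$-0.062+0.088\,i$&0.87\\
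200&2.68&0.106&1.14&$-0.026+0.027\,i$&0.76
\end{tabular}
\end{center}
For $\tan\beta=2$ the branching fractions are larger. In section 5 we use 0.85
and 0.75 for all three points.

\end{document}
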